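\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\MIS}{\textsc{MIS}\xspace}
\newcommand{\MWIS}{\textsc{MWIS}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\One}{\ensuremath{\mathtt{a}(k)\mathtt{a}}\xspace}
\newcommand{\Sep}{\ensuremath{\mathtt{aa}(k)\mathtt{bb}}\xspace}
\newcommand{\Cro}{\ensuremath{\mathtt{a}(k)\mathtt{b}(k)\mathtt{a}(k)\mathtt{b}}\xspace}
\newcommand{\Nes}{\ensuremath{\mathtt{a}(k)\mathtt{bb}(k)\mathtt{a}}\xspace}
\newcommand{\abba}{\ensuremath{\mathtt{abba}}\xspace}
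\newcommand{\abab}{\ensuremath{\mathtt{abab}}\xspace}

\title{A Dichotomy for Maximum Weight Independent Set\\ in $H$-Free Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bieliński, Piecyk, and Rzążewski studied \textsc{Maximum Weight Independent Set} (\MWIS) in ordered graphs that exclude a fixed ordered graph $H$ as an induced subgraph. They showed that the problem is quasipolynomial-time solvable or \NP-hard for all $H$ outside one family, built from two nested edges, and conjectured that this family is tractable.

We prove that it is \NP-hard, already for unit weights and for the smallest member of the family. This completes the dichotomy. We also speed up all three superpolynomial algorithms in their classification. For $H$ consisting of two edges and suitably placed isolated vertices, we solve \MWIS
\begin{enumerate}[(1)]
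\item in polynomial time, instead of $n^{\Oh(\log^2 n)}$, if one edge precedes the other,
\item in time $n^{\Oh(\log n)}$, instead of $n^{\Oh(\log^3 n)}$, if the edges cross,
\item in time $2^{\widetilde{\Oh}(\sqrt n)}$, instead of $2^{\widetilde{\Oh}(n^{2/3})}$, if the edges are nested.
\end{enumerate}
Case (2) is now the only one that is neither known to be polynomial nor known to be \NP-hard.
\end{abstract}

\section{Introduction}

An instance of \textsc{Max Weight Independent Set} (\MWIS) is a graph $G$ with weights $\wei\colon V(G)\to\mathbb{Q}_{>0}$, and the task is to find a heaviest set of pairwise nonadjacent vertices. The unit-weight case, \textsc{Max Independent Set} (\MIS), is already \NP-hard~\cite{Karp}. Much work has gone into understanding what happens when the input is \emph{$H$-free}, that is, has no induced copy of a fixed graph $H$. For unordered graphs there is a dichotomy. The problem is solvable in quasipolynomial time if every component of $H$ is a path or a subdivided claw~\cite{claws}, and it is \NP-hard otherwise~\cite{Alekseev}.

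An \emph{ordered graph} comes with a linear order of its vertices, and an induced copy of an ordered graph $H$ has to respect the order. Algorithmic questions about $H$-free ordered graphs were first considered for list coloring~\cite{HLS,PR}, where a dichotomy has recently been completed~\cite{BDPRZ}. The study of \MWIS was started by Bieliński, Piecyk, and Rzążewski~\cite{BPR}.

To state their result, we write ordered matchings as words. Each letter is a vertex, two vertices are adjacent when they carry the same letter, and $(k)$ stands for $k$ consecutive isolated vertices. Thus \abba is a pair of nested edges and \abab is a pair of crossing edges. An \emph{extension} of an ordered graph is obtained by adding any number of isolated vertices before its first vertex and after its last one. By $P_3$ we mean the three-vertex path, with any ordering.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{BPR}}]\label{thm:old}
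Let $H$ be an ordered graph with at least two vertices. Suppose that, for some $k\ge0$, it is an induced subgraph of an extension of a graph $H'$ listed below. Then \MWIS in $n$-vertex $H$-free ordered graphs can be solved in
\begin{enumerate}[(1)]
\item polynomial time if $H'$ is $P_3$ or \One,
\item time $n^{\Oh(\log^2 n)}$ if $H'$ is \Sep, and time $n^{\Oh(\log^3 n)}$ if $H'$ is \Cro,
\item time $n^{\Oh(n^{2/3}\log^3 n)}$ if $H'$ is \Nes.
\end{enumerate}
For every other $H$, \MIS is \NP-hard in $H$-free ordered graphs.
\end{theorem}

Case (3) keeps Theorem~\ref{thm:old} from being a dichotomy, and it is conjectured in~\cite{BPR} that this case can be solved in quasipolynomial time. We show that all of it is \NP-hard, so the conjecture is false unless every problem in \NP has a quasipolynomial-time algorithm. We also move the first family in (2) to polynomial time, and we improve the bound for the second.

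\begin{theorem}\label{thm:main}
Let $H$ be an ordered graph with at least two vertices. \MWIS in $n$-vertex $H$-free ordered graphs can be solved in
\begin{enumerate}[(1)]
\item polynomial time, if $H$ is an induced subgraph of an extension of $P_3$, \One, or \Sep, for some $k$,
\item time $n^{\Oh(\log n)}$, if $H$ is an induced subgraph of an extension of \Cro, for some $k$.
\end{enumerate}
For every other $H$, and in particular for $H=\abba$, \MIS is \NP-hard in $H$-free ordered graphs.
\end{theorem}

Although nested edges turn out to be hard, the exponent $2/3$ can be lowered.

\begin{theorem}\label{thm:sqrt}
If $H$ is an induced subgraph of an extension of \Nes for some $k$, then \MWIS in $n$-vertex $H$-free ordered graphs can be solved in time $2^{\Oh(\sqrt n\log^{3/2}n)}$.
\end{theorem}

Let us comment on these statements. The closest earlier hardness results are for \MIS with $H=\mathtt{ab}(1)\mathtt{ba}$~\cite{BPR} and for \textsc{List 3-Coloring} with $H=\abba$~\cite{BDPRZ}. Our reduction starts from \MIS in general graphs and is independent of both. It turns a graph with $n$ vertices and $m$ edges into one with $\Oh(n(m+1))$ vertices. Hence an exponent $n^{1/2-\varepsilon}$ in Theorem~\ref{thm:sqrt} would give a $2^{\Oh(n^{1-2\varepsilon})}$-time algorithm for \MIS in all graphs of bounded degree.

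We do not obtain a dichotomy between polynomial and \NP-hard cases. What is missing is a polynomial-time algorithm for case (2) of Theorem~\ref{thm:main}, which we do not have even for $H=\abab$.

\paragraph{Technical overview.}
Each algorithm fixes an independent set $I$ and finds well-structured supersets of it, called \emph{containers}.

For \Sep we show that polynomially many bipartite containers suffice. A prefix and a suffix of $I$ lie in independent sets that are easy to find. In the remaining middle part, every vertex outside $I$ has neighbors in $I$ on both sides, and there we recover $I$ exactly. For this we combine the greedy argument behind Farber's bound on the number of maximal independent sets in $2K_2$-free graphs~\cite{Farber} with a theorem of Bousquet, Lochet, and Thomassé~\cite{BLT} on domination in unions of quasi-orders.

For \Cro we place the vertices on a circle and look for containers with no edges between two complementary arcs. As in~\cite{BPR}, the gap between two separated arcs is halved repeatedly. We save one logarithm by showing that a halving step needs only a constant number of guesses. This lemma is related to the existence of unskippable vertices in ABA-free hypergraphs~\cite{KP}. We save another logarithm by replacing recursion with dynamic programming over regions bounded by a constant number of cuts, in the spirit of the treewidth approximation of Robertson and Seymour~\cite{RS}. For \Nes, a similar binary search builds segments that are independent and that no edge jumps over.

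In the hardness proof, the choice of an independent set travels along parallel paths, encoded by parity as in~\cite{LMS}. The paths never have to change their order. To test an edge $uv$, we make two copies of a piece of \emph{all} the paths and join the copies completely. One copy checks that $u$ is not chosen, and the other checks that $v$ is not chosen. The complete join forces a solution to use only one copy, and it also prevents induced nested edges.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and common tools. The three algorithms are in Section~\ref{sec:algos}. Section~\ref{sec:hard} gives the reduction and derives Theorems~\ref{thm:main} and~\ref{thm:sqrt}. Section~\ref{sec:outro} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[n]=\{1,\dots,n\}$. The integer $k$ is fixed, and constants hidden in $\Oh(\cdot)$ may depend on it. In the algorithms we assume $k\ge1$, as increasing $k$ only enlarges the class of inputs. The independence number of $G$ is $\alpha(G)$.

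\paragraph{Ordered graphs.}
Let $G=(V,E)$ have vertices $v_1\prec\dots\prec v_n$. For sets, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$. A \emph{segment} is a possibly empty set of consecutive vertices. A neighbor of $v$ is \emph{left} if it precedes $v$, and \emph{right} otherwise. We write $N(S)$ for the set of vertices with a neighbor in $S$, and $N[v]=N(v)\cup\{v\}$. Two edges \emph{touch} if they share an endpoint or some edge joins them. Two disjoint sets are \emph{separated in} $F\subseteq V$ if no edge of $G[F]$ joins them.

\paragraph{Known results.}
\MWIS is polynomial-time solvable in bipartite graphs~\cite{LP}. We also use the following two statements.

\begin{lemma}[{\cite[Lemma 2.1 and Corollary 2.2]{BPR}}]\label{lem:ext}
Let $H^*$ be an extension of $H$. Solving \MWIS in an $H^*$-free ordered graph reduces in polynomial time to solving it in polynomially many $H$-free induced subgraphs.
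\end{lemma}

\begin{theorem}[Bousquet, Lochet, Thomassé~\cite{BLT}]\label{thm:blt}
For every $t$ there is $f(t)$ with the following property. Let $\le_1,\dots,\le_t$ be quasi-orders on a finite set $S$ such that any two elements are comparable in at least one of them. Then there is $D\subseteq S$ with $|D|\le f(t)$ such that every $y\in S$ satisfies $x\le_i y$ for some $x\in D$ and $i\in[t]$.
\end{theorem}

\paragraph{Containers and guesses.}
Fix an independent set $I$. A \emph{container} is a set $F$ with $I\subseteq F\subseteq V$. An object depending on $I$ can be \emph{found with $d$ guesses} if a fixed polynomial-time procedure outputs it when given $G$ and a suitable sequence of at most $d$ integers from $\{0,\dots,n\}$. Running the procedure on all sequences gives a list of $n^{\Oh(d)}$ \emph{candidates}. The list does not depend on $I$, and it includes the desired object for every $I$. We assume nothing about the other candidates.

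The next two lemmas restate branching steps from~\cite{BPR} in this language.

\begin{lemma}\label{lem:two}
Let $E_1,E_2\subseteq E$ be given, and suppose that every edge of $E_1$ touches every edge of $E_2$. With $\Oh(\log n)$ guesses we can find a container $F$ such that $G[F]$ has no edge from $E_1$ or no edge from $E_2$.
\end{lemma}
\begin{proof}
Start with $F=V$. While $G[F]$ has edges from both sets, take its first edge $e\in E_1$. For some endpoint $v$ of $e$, the set $N[v]$ meets at least half of the edges of $E_2$ in $G[F]$; take the first such endpoint. Delete $v$ from $F$ if $v\notin I$, and delete $N(v)$ if $v\in I$.

Each step deletes an endpoint of $e$, so there are at most $n$ steps. A step of the second kind destroys at least half of the remaining edges of $E_2$, so there are at most $1+2\log n$ of these. It suffices to guess at which steps they occur.
\end{proof}

Let $Z\subseteq V$ be equipped with a linear order. A container $F$ \emph{fences} $Z$ if every vertex of $Z\cap F$ that is not isolated in $G[F]$ is preceded in $Z$ by $k$ vertices of $I$ that are isolated in $G[F]$, and is also followed in $Z$ by $k$ such vertices. Note that every container included in $F$ then fences $Z$ as well.

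\begin{lemma}\label{lem:fence}
Given $Z$, we can find a container that fences $Z$ with $\Oh(1)$ guesses.
\end{lemma}
\begin{proof}
Guess the set $\Phi$ of the first $k$ and the last $k$ vertices of $I\cap Z$; if $|I\cap Z|\le 2k$, then $\Phi=I\cap Z$. Delete $N(\Phi)$ from $V$. Also delete every vertex of $Z\setminus\Phi$ that does not have $k$ vertices of $\Phi$ on each side. No vertex of $I$ is deleted, and the vertices of $\Phi$ become isolated.
\end{proof}

\paragraph{Assembling an optimum solution.}
We may assume that distinct vertex sets have distinct weights. Indeed, scale the weights to integers and replace $\wei(v_i)$ by $2^n\wei(v_i)+2^{i-1}$. The unique optimum for the new weights is optimal for the old ones. Let $I$ be this optimum.

A set $X\subseteq V$ is \emph{closed} if no edge joins $X$ to $I\setminus X$. Intersections of closed sets are closed. If $X$ is closed, then $I\cap X$ is the heaviest independent subset of $X$, since a heavier one could replace it in $I$.

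Let $\mathcal B$ be a family of independent sets, and let $\mathcal X$ be a family of subsets of $V$. We define \emph{reachable} subsets of $I$ inductively. A set $J\subseteq I$ is reachable if $J\in\mathcal B$. It is also reachable if it is a union of two reachable sets and $J=I\cap X$ for some closed $X\in\mathcal X$. The following lemma is a simple form of the dynamic programming over containers from~\cite{ACPRS}.

\begin{lemma}\label{lem:assemble}
If $I$ is reachable, then it can be computed from $\mathcal B$ and $\mathcal X$ in time polynomial in $|\mathcal B|$, $|\mathcal X|$, and the input size.
\end{lemma}
\begin{proof}
For each $X\in\mathcal X$ we store an independent set $T(X)\subseteq X$, initially empty. The \emph{pool} consists of $\mathcal B$ and all sets $T(X)$. In one round, we replace each $T(X)$ by the heaviest independent subset of $X$ among $T(X)$ and the unions of two members of the pool.

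We show by induction on $|J|$ that a reachable set $J$ belongs to the pool after $|J|$ rounds and stays there. This is clear if $J\in\mathcal B$. Otherwise, a shortest derivation gives $J=J_1\cup J_2=I\cap X$, where $J_1,J_2$ are reachable proper subsets of $J$ and $X\in\mathcal X$ is closed. Both $J_1$ and $J_2$ are in the pool after $|J|-1$ rounds. As $J$ is the heaviest independent subset of $X$, we have $T(X)=J$ from the next round on.

So after $n$ rounds, $I$ is the heaviest member of the pool.
\end{proof}

\section{Algorithms}\label{sec:algos}

By Lemma~\ref{lem:ext}, it is enough to exclude \Sep, \Cro, and \Nes themselves.

\subsection{Excluding \Sep}

\begin{theorem}\label{thm:sep}
Given an \Sep-free ordered graph $G$, we can compute in polynomial time a family of induced bipartite subgraphs such that every independent set of $G$ is contained in one of them. Consequently, \MWIS is polynomial-time solvable in \Sep-free ordered graphs.
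\end{theorem}

Throughout this subsection, $G$ is \Sep-free and $I$ is a maximal independent set. The pattern is symmetric, so the next lemma also holds with the order reversed.

\begin{lemma}\label{lem:oneside}
Let $W$ be a segment, and let $u\succ W$ be a vertex that has a right neighbor in $I$ and no neighbor in $I\cap W$. With $\Oh(1)$ guesses we can find an independent set $A$ with $I\cap W\subseteq A\subseteq W$.
\end{lemma}
\begin{proof}
If $|I\cap W|\le k$, guess this set. Otherwise, guess $W$, the vertex $u$, a right neighbor $b\in I$ of $u$, and the set $\Phi$ of the last $k$ vertices of $I\cap W$. Put
\[
A'=\{x\in W \mid x\prec\Phi\}\setminus N(\Phi\cup\{u,b\}).
\]
An edge inside $A'$, together with $\Phi$ and the edge $ub$, would induce \Sep. Hence $A=A'\cup\Phi$ is independent, and it contains $I\cap W$.
\end{proof}

When the surplus vertices of $A$ have neighbors in $I$ on both sides, all of them can be identified.

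\begin{lemma}\label{lem:twoside}
Let a segment $W$ and an independent set $A$ with $I\cap W\subseteq A\subseteq W$ be given. Suppose that every vertex of $A\setminus I$ has both a left and a right neighbor in $I$. Then $I\cap W$ can be found with $\Oh(1)$ guesses.
\end{lemma}
\begin{proof}
Let $S=A\setminus I$. For $x\in S$, let $L(x)$ and $R(x)$ be the sets of its left and right neighbors in $I$. Both are nonempty. Since $A$ is independent and contains $I\cap W$, we have $L(x)\prec W\prec R(x)$. For $z\in W$, let $\gamma(z)$ be the number of vertices of $I\cap W$ that precede $z$. Define four quasi-orders on $S$:
\begin{align*}
x\le_1 y&\iff L(x)\subseteq L(y), & x\le_3 y&\iff \left\lfloor\tfrac{\gamma(x)}{2k}\right\rfloor=\left\lfloor\tfrac{\gamma(y)}{2k}\right\rfloor,\\
x\le_2 y&\iff R(x)\subseteq R(y), & x\le_4 y&\iff \left\lfloor\tfrac{\gamma(x)+k}{2k}\right\rfloor=\left\lfloor\tfrac{\gamma(y)+k}{2k}\right\rfloor.
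\end{align*}

We check that any two vertices $x\prec y$ of $S$ are comparable in one of them. If $\gamma(y)-\gamma(x)<k$, then the interval $(\gamma(x),\gamma(y)]$ contains at most one multiple of $k$, so $x\le_3y$ or $x\le_4y$. Otherwise, there is a set $\Phi$ of $k$ vertices of $I\cap W$ between $x$ and $y$. If there were $a\in L(x)\setminus L(y)$ and $b\in R(y)\setminus R(x)$, then $a\prec x\prec\Phi\prec y\prec b$ would induce \Sep. Thus $x\le_1y$ or $y\le_2x$.

Let $D\subseteq S$, with $|D|\le f(4)$, be given by Theorem~\ref{thm:blt}. For each $x\in D$ we guess vertices $a_x\in L(x)$ and $b_x\in R(x)$, the segment
\[
W_x=\{z\in W \mid |\gamma(z)-\gamma(x)|<2k\},
\]
and the set $I\cap W_x$. The last set has at most $4k$ vertices, because $\gamma$ is injective on $I\cap W$.

By the choice of $D$, every vertex of $S$ belongs to $N(\{a_x,b_x\})$ or to $W_x\setminus I$ for some $x\in D$. These sets are known and disjoint from $I$. Deleting them from $A$ leaves exactly $I\cap W$.
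\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We find a bipartite container for $I$ with $\Oh(1)$ guesses. The required family then consists of the candidates that induce bipartite graphs.

\paragraph{Step 1. The two ends.}
Let $u$ be the last vertex outside $I$ that has no left neighbor in $I$, and let $P=\{x\mid x\preceq u\}$. If there is no such vertex, let $P=\emptyset$. By the maximality of $I$, the vertex $u$ has a right neighbor in $I$. So Lemma~\ref{lem:oneside}, applied to $P\setminus\{u\}$, gives an independent set $A\supseteq I\cap P$.

Symmetrically, let $Q$ be the suffix that starts at the first vertex outside $I$ with no right neighbor in $I$, and find an independent set $B\supseteq I\cap Q$. Guess the segment $M=V\setminus(P\cup Q)$, which may be empty. Every vertex of $M\setminus I$ has both a left and a right neighbor in $I$.

\paragraph{Step 2. The middle.}
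We now find $J=I\cap M$. Guess the last vertex $s\in M\setminus I$ that has no left neighbor in $J$, if one exists. In that case let $W=\{x\in M\mid x\prec s\}$. Lemma~\ref{lem:oneside} applies to $W$ and $s$, and Lemma~\ref{lem:twoside} applies to the resulting independent set. So we can find $I\cap W$.

By the choice of $s$, a vertex of $M$ after $s$ belongs to $J$ if and only if it has no left neighbor in $J$. If $s$ does not exist, this holds for all vertices of $M$. Hence the rest of $J$ is determined greedily, from left to right.

\medskip
Finally, $F=J\cup((A\cup B)\setminus N(J))$ is a container. The vertices of $J$ are isolated in $G[F]$, and the other vertices are covered by two independent sets. Thus $G[F]$ is bipartite.
\end{proof}

\subsection{Excluding \Cro}

\begin{theorem}\label{thm:cro}
\MWIS in $n$-vertex \Cro-free ordered graphs can be solved in time $n^{\Oh(\log n)}$.
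\end{theorem}

Let $G$ be \Cro-free and let $I$ be its optimum independent set. Place $v_1,\dots,v_n$ clockwise on a circle. An \emph{arc} is a proper subset of $V$ consisting of cyclically consecutive vertices, and we order it clockwise. The forbidden pattern has the following consequence.
\begin{itemize}
\item[$(\star)$] Let $x,y,x',y'$ be distinct vertices in this cyclic order, with $xx',yy'\in E$. Suppose that each of the four gaps between them contains $k$ vertices of $I$ that are adjacent to none of $x,y,x',y'$. Then $xx'$ and $yy'$ touch.
\end{itemize}
Indeed, in the linear order the two edges cross, and three of the four gaps lie between their first and last endpoint.

The key step moves half of the vertices lying between two separated arcs to one of these arcs.

\begin{lemma}\label{lem:halve}
Let $L,M_1,M_2,R$ be given disjoint arcs, each starting immediately after the previous one. Let $F$ be a given container in which $L$ and $R$ are separated. With $\Oh(1)$ guesses we can find a container $F'\subseteq F$ in which $L$ is separated from $M_2\cup R$, or $L\cup M_1$ is separated from $R$.
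\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fence}, we may assume that $F$ fences $L$ and $R$. Let $J=I\cap(M_1\cup M_2)$, and let $<$ be the clockwise order on $J$. For all $\ell\in F\cap L$ and $r\in F\cap R$, the following holds.
\begin{itemize}
\item[$(\dagger)$] There are no $i<j$ in $J$ such that $i\in N(r)\setminus N(\ell)$, $j\in N(\ell)\setminus N(r)$, and $k$ vertices of $J\setminus N(\{\ell,r\})$ lie between $i$ and $j$.
\end{itemize}
Otherwise $\ell,i,j,r$ appear in this cyclic order, and the edges $\ell j$ and $ir$ do not touch. The fences of $L$ and $R$ supply $k$ suitable vertices in each of the other three gaps, which contradicts $(\star)$.

Define $\mathcal L=F\cap L\cap N(I\cap M_2)$ and $\mathcal R=F\cap R\cap N(I\cap M_1)$.

\begin{claim}\label{clm:pierce}
There is $D\subseteq J$ with $|D|\le k+1$ such that $\mathcal L\subseteq N(D)$ or $\mathcal R\subseteq N(D)$.
\end{claim}
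\begin{claimproof}
We may assume that $\mathcal R\neq\emptyset$. For $r\in\mathcal R$, let $\beta(r)$ be its last neighbor in $I\cap M_1$. Choose $r$ for which $i=\beta(r)$ is earliest. Let $D_1$ consist of $i$ and the first $k$ vertices of $J\setminus N(r)$ after $i$, or all of them if there are fewer. If $\mathcal L\subseteq N(D_1)$, we are done. So pick $\ell\in\mathcal L$ with no neighbor in $D_1$.

We show that $\ell$ has no neighbor $j\in I\cap M_1$ with $j\ge i$. Such a neighbor is not in $D_1$, so $j>i=\beta(r)$ and hence $j\notin N(r)$. As $j$ was not put into $D_1$, the set $D_1\setminus\{i\}$ consists of $k$ vertices between $i$ and $j$. This contradicts $(\dagger)$.

Now let $j$ be a neighbor of $\ell$ in $I\cap M_2$. Let $D_2$ consist of $j$ and the last $k$ vertices of $J\setminus N(\ell)$ before $j$, or all of them if there are fewer. Suppose that some $r'\in\mathcal R$ has no neighbor in $D_2$, and let $i'=\beta(r')$. We have $i'\ge i$, so $i'\notin N(\ell)$ by the previous paragraph. As $i'<j$ and $i'\notin D_2$, the set $D_2\setminus\{j\}$ consists of $k$ vertices between $i'$ and $j$. This contradicts $(\dagger)$ for $\ell$ and $r'$. Thus $\mathcal R\subseteq N(D_2)$.
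\end{claimproof}

Guess the set $D$ from Claim~\ref{clm:pierce} and which inclusion holds. By symmetry, say $\mathcal L\subseteq N(D)$. After deleting $N(D)$ from $F$, no remaining vertex of $L$ has a neighbor in $I\cap M_2$. So we can also delete every vertex of $M_2$ that has a remaining neighbor in $L$, without losing a vertex of $I$. In the resulting container, $L$ is separated from $M_2\cup R$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let a partition of $V$ into four nonempty arcs be given. With $\Oh(\log n)$ guesses we can find a partition of $V$ into two arcs $P,Q$, each containing one of the four arcs, and a container in which $P$ and $Q$ are separated.
\end{lemma}
\begin{proof}
Let $A,B,C,D$ be the arcs in clockwise order, and find a container $F_0$ that fences all four. By $(\star)$, every edge of $G[F_0]$ between $A$ and $C$ touches every edge of $G[F_0]$ between $B$ and $D$. Apply Lemma~\ref{lem:two} to these two sets of edges and intersect the result with $F_0$. By symmetry, we may assume that we obtain a container in which $A$ and $C$ are separated.

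Put $L=A$, $M=B$, and $R=C$. While $|M|\ge2$, split $M$ into arcs $M_1,M_2$ whose sizes differ by at most one, and apply Lemma~\ref{lem:halve}. According to the outcome, move $M_2$ to $R$ or $M_1$ to $L$. When $M=\{v\}$, guess whether $v\in I$, delete $N(v)$ or $v$ from the container accordingly, and move $v$ to $L$. This takes $\Oh(\log n)$ guesses in total, and $L$ and $R$ remain separated.

Now the arc $D$ starts immediately after $R$ and ends immediately before $L$. We distribute it between $R$ and $L$ in the same way. The final arcs $L$ and $R$ are as required.
\end{proof}

Note that Lemma~\ref{lem:cut} always works in the whole graph $G$. Thus a cut can be described without reference to earlier cuts, and we may forget cuts that are no longer relevant.

\begin{proof}[Proof of Theorem~\ref{thm:cro}]
Consider all partitions of $V$ into four nonempty arcs, and all candidates $(P,Q,F)$ from Lemma~\ref{lem:cut}, where $F$ denotes the container. Let $\mathcal S$ consist of the sets $F\cap P$ and $F\cap Q$. Then $|\mathcal S|=n^{\Oh(\log n)}$.

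Call an arc $P$ \emph{good} if there is a closed $X\in\mathcal S$ with $I\cap P\subseteq X\subseteq P$. For correct guesses, both arcs given by Lemma~\ref{lem:cut} are good. A \emph{region} is an intersection of at most $24$ good arcs, where the empty intersection is $V$. Its \emph{rank} is the least number of good arcs with this intersection.

Let $\mathcal X$ consist of all intersections of at most $24$ members of $\mathcal S$, including $V$. For every region $R$ there is a closed $X\in\mathcal X$ with $I\cap X=I\cap R$. Let $\mathcal B$ consist of all independent sets of size at most $3$.

\begin{claim}\label{clm:region}
For every region $R$, the set $I\cap R$ is reachable.
\end{claim}
\begin{claimproof}
We use induction on $|R|$ and, for equal size, on the rank. If $|R|\le3$, then $I\cap R\in\mathcal B$. Otherwise, it suffices to write $R$ as the union of two regions to which the induction hypothesis applies.

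Suppose that the rank of $R$ is at most $23$. Apply Lemma~\ref{lem:cut} to four arcs, each containing a vertex of $R$, and obtain good arcs $P,Q$. Then $R\cap P$ and $R\cap Q$ are regions smaller than $R$.

Now suppose that the rank is $24$. Write $R=P_1\cap\dots\cap P_{24}$ with good arcs $P_i$, and call the arcs $V\setminus P_i$ \emph{holes}. By minimality, each hole has a \emph{private} vertex that belongs to no other hole; fix one for each hole. Moreover, no vertex belongs to three holes. Indeed, opening the circle at a vertex of $R$ turns the holes into intervals, and among three intervals with a common point, one is covered by the other two.

Apply Lemma~\ref{lem:cut} to four arcs, each containing six of the fixed private vertices, and obtain good arcs $P,Q$. The arc $P$ contains at most $18$ of these vertices. A hole that meets $P$ is either contained in $P$ or contains one of the two end vertices of $P$. Hence at most $18+2\cdot2=22$ holes meet $P$. The set $R\cap P$ is the intersection of $P$ with those $P_i$ whose holes meet $P$, so it is a region of rank at most $23$. The same holds for $R\cap Q$, and neither region is larger than $R$.
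\end{claimproof}

Claim~\ref{clm:region} for $R=V$ shows that $I$ is reachable. Since $|\mathcal X|=n^{\Oh(\log n)}$, Lemma~\ref{lem:assemble} completes the proof.
\end{proof}

\subsection{Excluding \Nes}

\begin{theorem}\label{thm:nes}
\MWIS in $n$-vertex \Nes-free ordered graphs can be solved in time $2^{\Oh(\sqrt n\log^{3/2}n)}$.
\end{theorem}

Let $G$ be \Nes-free and let $I$ be its optimum independent set. An edge \emph{jumps over} a nonempty segment $Z$ if one endpoint precedes $Z$ and the other follows $Z$. If a container $F$ fences $Z$, then every edge of $G[F]$ inside $Z$ touches every edge of $G[F]$ that jumps over $Z$. Otherwise the two edges and $2k$ fence vertices would induce \Nes.

\begin{lemma}\label{lem:layer}
For every $p\in[n]$, with $\Oh(\log^2n)$ guesses we can find a segment $Z=\{v_p,\dots,v_q\}$ with $q\ge p$ and a container $F$ such that no edge of $G[F]$ lies inside $Z$ or jumps over $Z$.
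\end{lemma}
\begin{proof}
Write $Z(j)=\{v_p,\dots,v_j\}$. We maintain indices $j<j'$ and a container $F$ such that $G[F]$ has no edge inside $Z(j)$ and no edge jumping over $Z(j')$. Initially $j=p-1$, $j'=n$, and $F=V$.

While $j'>j+1$, let $h=\lfloor(j+j')/2\rfloor$. Shrink $F$ so that it fences $Z(h)$. Then use Lemma~\ref{lem:two} to shrink it further, so that it has no edge inside $Z(h)$ or no edge jumping over $Z(h)$. Set $j=h$ in the first case and $j'=h$ in the second. There are $\Oh(\log n)$ iterations, each with $\Oh(\log n)$ guesses.

At the end put $q=j'=j+1$. Every remaining edge inside $Z(q)$ is incident with $v_q$. We guess whether $v_q\in I$ and delete $N(v_q)$ or $v_q$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nes}]
Let $s=\lceil\sqrt n\log^{3/2}n\rceil$. Apply Lemma~\ref{lem:layer} with $p=1$, then with $p=q+1$, and so on, each time in the whole graph $G$. This partitions $V$ into segments $Z_1\prec\dots\prec Z_t$, with containers $F_1,\dots,F_t$. Each single pair $(Z_i,F_i)$ can be found with $\Oh(\log^2n)$ guesses, as we can guess where $Z_i$ starts.

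Let $i_1<\dots<i_m$ consist of $t$ and all indices $i$ with $|Z_i|\le s$. Put $i_0=0$ and $P_j=Z_1\cup\dots\cup Z_{i_j}$. Let $C_0=C_m=V$, and for $0<j<m$ let
\[
C_j=F_{i_j}\setminus\bigl((Z_{i_j}\setminus I)\cup N(I\cap Z_{i_j})\bigr).
\]
For $0<j<m$, no edge of $G[C_j]$ jumps over $Z_{i_j}$ or has an endpoint in it. So for every $j$, the set $C_j$ is a container in which $P_j$ is separated from $V\setminus P_j$. The pair $(P_j,C_j)$ belongs to a computable list of size $2^s\,n^{\Oh(\log^2n)}$. For $j\in[m]$ define
\[
X_j=P_j\cap C_j,\qquad Y_j=(P_j\setminus P_{j-1})\cap C_{j-1}\cap C_j\cap\bigcap_{i_{j-1}<i\le i_j}F_i .
\]
Both sets are closed. Moreover, $I\cap X_j=I\cap P_j$ and $I\cap Y_j=I\cap(P_j\setminus P_{j-1})$.

The graph $G[Y_j]$ is bipartite, because each of its edges joins two consecutive segments. The set $P_j\setminus P_{j-1}$ consists of at most $n/s+1$ segments, since all but the last have more than $s$ vertices. Hence $Y_j$ belongs to a computable list of size
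\[
2^{2s}\cdot n^{\Oh((n/s+1)\log^2n)}=2^{\Oh(s)}.
\]

For each set on this list that induces a bipartite graph, put its heaviest independent subset into $\mathcal B$. As $Y_j$ is closed, $I\cap Y_j\in\mathcal B$. Let $\mathcal X$ be the list of candidates for the sets $X_j$. We have $I\cap P_1=I\cap Y_1$ and $I\cap P_j=(I\cap P_{j-1})\cup(I\cap Y_j)$. By induction, each $I\cap P_j$ is reachable, and in particular so is $I=I\cap P_m$. Lemma~\ref{lem:assemble} finds it in time $2^{\Oh(s)}$.
\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{Excluding \abba}

\begin{theorem}\label{thm:hard}
Given a graph $G$ with $n$ vertices and $m$ edges, we can construct in polynomial time an \abba-free ordered graph $G'$ with at most $n(4m+1)$ vertices such that $\alpha(G')=\alpha(G)+nm$. Consequently, \MIS is \NP-hard in \abba-free ordered graphs.
\end{theorem}
\begin{proof}
Let $V(G)=[n]$ and $E(G)=\{e_1,\dots,e_m\}$.

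\paragraph{Construction.}
The vertices of $G'$ form \emph{blocks} $B_0,\dots,B_m$. The block $B_0$ consists of vertices $q^0_i$ for $i\in[n]$. For $t\in[m]$ and each of the two endpoints $z$ of $e_t$, the block $B_t$ contains the vertices
\[
p^t_{i,z}\quad(i\in[n])\qquad\text{and}\qquad q^t_{i,z}\quad(i\in[n]\setminus\{z\}).
\]
We call $i$ the \emph{index} and $z$ the \emph{mode} of such a vertex. Note that $q^t_{z,z}$ is missing. There are two kinds of edges.
\begin{itemize}
\item \emph{Mode edges} join every two vertices that lie in the same block and have different modes.
\item \emph{Path edges} join $p^t_{i,z}$ to $q^t_{i,z}$, if the latter exists, and to every $q$-vertex of $B_{t-1}$ with index $i$.
\end{itemize}
Give height $h=(2t-1)n+i$ to the $p$-vertices of $B_t$ with index $i$, and height $h=2tn+i$ to the $q$-vertices of $B_t$ with index $i$. Order the vertices by height, breaking ties arbitrarily. The following facts are immediate.
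\begin{enumerate}[(i)]
\item We have $B_0\prec\dots\prec B_m$, and each edge lies inside a block or joins consecutive blocks.
\item The heights of the endpoints of a path edge differ by exactly $n$.
\item Distinct vertices of equal height are joined by a mode edge.
\end{enumerate}

\begin{claim}
$G'$ is \abba-free.
\end{claim}
\begin{claimproof}
Let $a\prec b\prec c\prec d$, where $ad$ and $bc$ are edges. We show that they touch. If both are path edges, then by (ii),
\[
h(a)\le h(b)=h(c)-n\le h(d)-n=h(a).
\]
So $a$ and $b$ are adjacent by (iii).

Otherwise, one of the two edges is a mode edge, say inside $B_t$. The other edge then has an endpoint $x\in B_t$. This is clear if $ad$ is the mode edge. If $bc$ is the mode edge, it holds because $ad$ cannot jump over $B_t$, by (i). The endpoints of the mode edge have different modes, so one of them is adjacent to $x$.
\end{claimproof}

\begin{claim}
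$\alpha(G')\ge\alpha(G)+nm$.
\end{claim}
\begin{claimproof}
Let $S$ be a largest independent set of $G$. For each $t\in[m]$, choose an endpoint $z_t\notin S$ of $e_t$. For $i\in S$, take $q^0_i$ and the vertices $q^t_{i,z_t}$ for all $t\in[m]$; they exist because $i\ne z_t$. For $i\notin S$, take the vertices $p^t_{i,z_t}$ for all $t\in[m]$.

We use one mode in each block, so no mode edge joins two chosen vertices. For each index we use only $p$-vertices or only $q$-vertices, so no path edge does either. We have chosen $|S|(m+1)+(n-|S|)m=|S|+nm$ vertices.
\end{claimproof}

\begin{claim}
$\alpha(G')\le\alpha(G)+nm$.
\end{claim}
\begin{claimproof}
Let $I$ be independent in $G'$. Because of the mode edges, for each $t\in[m]$ there is an endpoint $z_t$ of $e_t$ such that all vertices of $I\cap B_t$ have mode $z_t$. The set $Z=\{z_1,\dots,z_m\}$ is a vertex cover of $G$.

Fix $i\in[n]$, and abbreviate $q^0=q^0_i$, $p^t=p^t_{i,z_t}$, and $q^t=q^t_{i,z_t}$. The vertices of $I$ with index $i$ lie on the path $q^0,p^1,q^1,\dots,p^m,q^m$, from which $q^t$ is missing whenever $z_t=i$. So there are at most $m+1$ of them.

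If $i\in Z$, say $i=z_t$, then the existing vertices of this path are covered by $m$ cliques: $\{q^{r-1},p^r\}$ for $1\le r\le t$, and $\{p^r,q^r\}$ for $t<r\le m$, with missing vertices omitted. So in this case $I$ has at most $m$ vertices with index $i$. Summing over $i$ gives $|I|\le nm+n-|Z|\le nm+\alpha(G)$.
\end{claimproof}

The three claims prove the theorem.
\end{proof}

\subsection{Summary: proofs of the main theorems}

If $H$ is an induced subgraph of $H'$, then every $H$-free graph is $H'$-free. Together with Lemma~\ref{lem:ext}, this lets us derive Theorem~\ref{thm:sqrt} from Theorem~\ref{thm:nes}. In the same way, statements (1) and (2) of Theorem~\ref{thm:main} follow from Theorem~\ref{thm:old}\,(1), Theorem~\ref{thm:sep}, and Theorem~\ref{thm:cro}.

Suppose now that $H$ falls under neither statement. By Theorem~\ref{thm:old}, either \MIS is \NP-hard in $H$-free ordered graphs, or $H$ is an induced subgraph of an extension of \Nes for some $k$. Consider the latter case. Every ordered graph with at most one edge falls under statement (1), so $H$ contains both edges, and hence an induced \abba. Every \abba-free graph is then $H$-free, and Theorem~\ref{thm:hard} gives \NP-hardness. This completes the proof of Theorem~\ref{thm:main}.

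\section{Conclusion}\label{sec:outro}

For every ordered graph $H$, \MWIS in $H$-free ordered graphs is now known to be \NP-hard or solvable in time $n^{\Oh(\log n)}$. The main remaining question is whether it is polynomial-time solvable in \Cro-free graphs. The case $k=0$ already contains all outerstring graphs~\cite{BDPRZ}, for which a polynomial-time algorithm is known when a geometric representation is given~\cite{KMPV}.

In our proof, the only source of superpolynomial time is Lemma~\ref{lem:cut}. If its $\Oh(\log n)$ guesses could be replaced by a list of polynomial size, computable in polynomial time, then the proof of Theorem~\ref{thm:cro} would give a full dichotomy between polynomial and \NP-hard cases. It would also be interesting to remove the logarithmic factor from the exponent in Theorem~\ref{thm:sqrt}.

\end{document}
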